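\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[left=2.9cm,right=2.9cm,top=2.6cm,bottom=2.6cm]{geometry}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\R}{{\mathbb R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\W}{W^{s,p}_0(\Omega)}
\newcommand{\Ct}{C^0_\tau(\overline\Omega)}
\newcommand{\K}{\mathcal{K}}
\newcommand{\fpl}{(-\Delta)_p^s\,}
\newcommand{\ds}{{\rm d}_\Omega^s}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}
\DeclareMathOperator*{\osc}{osc}

\title[Sobolev versus weighted minimizers in open sets]{Sobolev versus weighted minimizers for the fractional $p$-Laplacian in arbitrary bounded open sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study the energy functional of a Dirichlet problem for the fractional $p$-Laplacian, with $p>1$ and $s\in(0,1)$, in a bounded open set $\Omega$ with no boundary regularity. Let $\tau$ be the torsion function of $\Omega$. For reactions of at most critical growth, continuous at an explicit exceptional part of the boundary, we show that the local minimizers in $W^{s,p}_0(\Omega)$ are exactly those for the norm $\|u/\tau\|_\infty$. In every such $\Omega$, the weight $\tau$ is the smallest one with this property, up to constants. The proof rests on the continuity of $u/\tau$ up to the boundary for solutions $u$, which we establish in the same generality.
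\end{abstract}

\maketitle

\section{Introduction and main results}\label{sec1}

\noindent
Solutions of elliptic problems with a prescribed sign are often found by minimizing a truncated energy. To use them in a minimax scheme, one needs to know that they locally minimize the original energy too. This is not obvious, since the two functionals agree only on a cone, which usually has no interior points in the Sobolev space. Brezis and Nirenberg \cite{BN} removed the obstacle for the Laplacian in a smooth domain, showing that local minimality in $C^1(\overline\Omega)$ implies local minimality in $H^1_0(\Omega)$. The $p$-Laplacian was treated in \cite{GPM,BIU}.
\vskip2pt
\noindent
For operators of fractional order, $C^1(\overline\Omega)$ is replaced by the space $C^0_s(\overline\Omega)$ of those $u$ for which $u/\ds$ extends continuously to $\overline\Omega$, where ${\rm d}_\Omega={\rm dist}(\cdot,\R^N\setminus\Omega)$. Iannizzotto, Mosconi and Squassina proved the corresponding principle for the fractional Laplacian \cite{IMS1}, and then for the fractional $p$-Laplacian with $p\ge2$ \cite[Theorem 1.1]{IMS3}. Iannizzotto and Mosconi reached all $p>1$ in \cite[Theorem 3.1]{IM2} (see also \cite{GKS} for nonhomogeneous operators). In \cite{IMS1,IMS3,IM2} the domain is of class $C^{1,1}$, because the proofs use a global H\"older estimate for $u/\ds$. For $p\ne2$ that estimate comes from \cite{IMS2,IM1}, and it was recently extended to unbounded data in \cite{IM3}.
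\vskip2pt
\noindent
In a rough set, solutions need not behave like $\ds$, and it is more natural to compare them with one another. For $p=2$ this can be done in any open set: Bogdan, Kulczycki and Kwa\'snicki \cite{BKK} proved a uniform boundary Harnack inequality and the existence of boundary limits of quotients of positive harmonic functions (see \cite{RS,CC} for the inequality with more general kernels). Less is known for $p\neq2$. Ataei \cite{A} obtained a Hopf lemma in terms of the torsion function, and global two-sided bounds for quotients, in Wiener regular sets. Nystr\"om \cite{N} proved H\"older continuity of quotients of positive fractional $p$-harmonic functions in sufficiently flat Reifenberg domains, for $2\le p<2/(1-s)$.
\vskip2pt
\noindent
Here we prove the Brezis--Nirenberg principle in every bounded open set, and we determine the optimal weight. Let $N\ge1$, $p>1$, $s\in(0,1)$, and let $\Omega\subset\R^N$ be nonempty, open and bounded. We write
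\[\Phi(t)=|t|^{p-2}t,\qquad Du=u(x)-u(y),\qquad d\mu=\frac{dx\,dy}{|x-y|^{N+ps}},\qquad\|u\|_{s,p}^p=\iint_{\R^{2N}}|Du|^p\,d\mu.\]
As in \cite{IMS3}, $\W$ is the uniformly convex Banach space of all $u\in L^p(\R^N)$ with $\|u\|_{s,p}<\infty$ and $u=0$ a.e.\ outside $\Omega$, and
\[\langle\fpl u,\varphi\rangle=\iint_{\R^{2N}}\Phi(Du)\,D\varphi\,d\mu.\]
We deal with the problem
\begin{equation}\label{dir}
\begin{cases}
\fpl u=f(x,u)&\text{in $\Omega$}\\
u=0&\text{in $\R^N\setminus\Omega$.}
\end{cases}
\end{equation}
The \emph{torsion function} $\tau\in\W$ is the solution for $f\equiv1$. It is bounded, and positive in $\Omega$. We set
\[\Ct=\big\{\tau\phi:\,\phi\in C^0(\overline\Omega)\big\},\qquad\|u\|_{C^0_\tau}=\Big\|\frac u\tau\Big\|_\infty,\]
and
\[\Sigma=\Big\{x\in\partial\Omega:\,\int_\Omega\frac{\tau(y)^{p-1}}{|x-y|^{N+ps}}\,dy<\infty\Big\}.\]
For $p=2$, $\Sigma$ is the set of \emph{inaccessible} boundary points of \cite{BKK}. Let $p^*_s=Np/(N-ps)$ if $N>ps$, and $p^*_s=\infty$ otherwise. Our hypotheses on the reaction are:
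\begin{itemize}
\item[${\bf H}_1$] $f:\Omega\times\R\to\R$ is a Carath\'eodory map, and there are $C_0>0$ and a finite $q\in(p,p^*_s]$ such that $|f(x,t)|\le C_0(1+|t|^{q-1})$ for a.e.\ $x\in\Omega$ and all $t\in\R$;
\item[${\bf H}_2$] for each $x_0\in\Sigma$, $f(x,t)$ has a finite limit as $(x,t)\to(x_0,0)$.
\end{itemize}
Hypothesis ${\bf H}_2$ is void if $\Sigma=\emptyset$. It holds in every $\Omega$ if $f$ is continuous on $\overline\Omega\times\R$, in particular if $f$ does not depend on $x$. The solutions of \eqref{dir} are the critical points of $J\in C^1(\W)$, where
\[J(u)=\frac{\|u\|_{s,p}^p}{p}-\int_\Omega F(x,u)\,dx,\qquad F(x,t)=\int_0^tf(x,\xi)\,d\xi.\]

\begin{theorem}\label{main}
Let $N\ge1$, $p>1$, $s\in(0,1)$, let $\Omega\subset\R^N$ be a bounded open set, and let $f$ satisfy ${\bf H}_1$, ${\bf H}_2$. For $u_0\in\W$, these two conditions are equivalent:
\begin{enumerate}[label={\rm(\roman*)}]
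\item for some $\rho>0$, $J(u_0+v)\ge J(u_0)$ whenever $v\in\W$ and $\|v\|_{s,p}\le\rho$;
\item for some $\sigma>0$, $J(u_0+v)\ge J(u_0)$ whenever $v\in\W\cap\Ct$ and $\|v\|_{C^0_\tau}\le\sigma$.
\end{enumerate}
If they hold, then $u_0\in\Ct$.
\end{theorem}

\noindent
So, for any weight $\omega\ge c\tau$ with $c>0$, minimality under the perturbations $|v|\le\omega$ implies (i). No other weight has this property:

\begin{theorem}\label{opt}
Let $N,p,s,\Omega$ be as above, and let $\omega:\Omega\to[0,\infty)$ be measurable, with ${\rm ess\,inf}_\Omega\,\omega/\tau=0$. Then there is a continuous $f:\R\to\R$, with $f(0)=0$ and $|f(t)|\le C(1+|t|^{p-1})$, such that $J(v)\ge J(0)$ for all $v\in\W$ with $|v|\le\omega$, while $0$ is not a local minimizer of $J$ in $\W$.
\end{theorem}

\noindent
In the proof of Theorem \ref{main}, the following result takes the place of the H\"older estimate for $u/\ds$.

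\begin{theorem}\label{reg}
Let $N,p,s,\Omega$ be as above. Let $(g_n)$ be bounded in $L^\infty(\Omega)$ with $g_n\to g$ a.e., and let $u_n,u\in\W$ solve $\fpl u_n=g_n$, $\fpl u=g$ in $\Omega$. Then:
\begin{enumerate}[label={\rm(\roman*)}]
\item $\|u_n-u\|_\infty\to0$;
\item if for each $x_0\in\Sigma$ there is $c_0\in\R$ such that
\begin{equation}\label{equi}
\lim_{r\to0}\,\limsup_n\,\|g_n-c_0\|_{L^\infty(\Omega\cap B_r(x_0))}=0,
\end{equation}
then $u\in\Ct$ and $\|(u_n-u)/\tau\|_\infty\to0$.
\end{enumerate}
In particular, $u/\tau$ extends continuously to $\overline\Omega$ whenever $g\in C^0(\overline\Omega)$.
\end{theorem}

\noindent
A few remarks place these results in context.
\begin{itemize}[leftmargin=.8cm]
\item[$(a)$] \emph{Smooth domains.} If $\partial\Omega$ is $C^{1,1}$, then $\Sigma=\emptyset$ (see Section \ref{sec2}), and $\tau/\ds$ is continuous and positive on $\overline\Omega$ by \cite[Theorem 1.1, Section 2.4]{IM1}. Hence $\Ct=C^0_s(\overline\Omega)$ with equivalent norms, and Theorem \ref{main} contains both \cite[Theorem 1.1]{IMS3} and \cite[Theorem 3.1]{IM2}.
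\item[$(b)$] \emph{Sharpness.} By Theorem \ref{opt}, the statement with $C^0_s(\overline\Omega)$ is false in every $\Omega$ where $\tau/\ds$ is unbounded, so the change of space is necessary. Example \ref{ex} shows that ${\bf H}_2$ cannot be dropped.
\item[$(c)$] \emph{Method.} The main new tool is Lemma \ref{key}, a local comparison principle for two solutions which are ordered only up to a small integral error. Its constants do not depend on $\Omega$. It is proved by a De Giorgi iteration on the difference of the solutions, in the spirit of the energy methods for dead cores \cite{ADS}. Related recent works are \cite{LW}, on the interior strong comparison principle, and \cite{H}, where a De Giorgi iteration controlling the gradients of two functions yields a boundary Harnack principle for the local $p$-Laplacian. The normalization by a weighted integral and the separate treatment of inaccessible points are taken from the linear theory \cite{BKK,RS}. To deduce Theorem \ref{main} we use the classical device of truncating between a subsolution and a supersolution, instead of constrained minimization.
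\item[$(d)$] \emph{Modulus of continuity.} Theorem \ref{reg} gives no H\"older exponent. Thus it does not contain the quantitative estimates of \cite{IMS2,IM1,N} in the domains considered there.
\end{itemize}
\vskip4pt
\noindent
{\bf Notation.} Inequalities between functions hold a.e., and suprema and oscillations are essential ones. We write $B_r=B_r(0)$, $B_r^2=B_r\times B_r$, $A^c=\R^N\setminus A$, $a\wedge b=\min\{a,b\}$, $a\vee b=\max\{a,b\}$, $a_\pm=(\pm a)\vee0$, and $[a]_l=(a\wedge l)\vee(-l)$. The norm of $L^r(\Omega)$ is $\|\cdot\|_r$. The letter $C$ stands for positive constants which may change from line to line.

\section{Preliminaries}\label{sec2}

\noindent
For a bounded open set $U$, the equation $\fpl u=g$ in $U$ means that $\langle\fpl u,\varphi\rangle=\int g\varphi\,dx$ for all $\varphi\in W^{s,p}_0(U)$. For $g\in L^\infty(\Omega)$, the equation $\fpl u=g$ in $\Omega$ has exactly one solution in $\W$, namely the minimizer of $\|u\|_{s,p}^p/p-\int gu\,dx$. We freely use the fractional Sobolev and Rellich embeddings \cite{DPV}. We also use the weak comparison principle (see \cite[Lemma 9]{LL}): if $u,v\in W^{s,p}(\R^N)$, $\fpl u\le\fpl v$ in $U$, and $u\le v$ in $U^c$, then $u\le v$.
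\vskip2pt
\noindent
In particular, if $u\in\W$ and $|\fpl u|\le1$ in $\Omega$, then $|u|\le\tau$. The torsion function of a ball $B$ is bounded below by a positive multiple of ${\rm d}_B^s$ \cite[Section 2.4]{IM1}, and by comparison so is $\tau$ if $B\subseteq\Omega$. Hence $\tau$ is locally bounded away from $0$ in $\Omega$, and $\Sigma$ contains no point at which $\Omega$ has an interior tangent ball. Set
\[T(x,r)=\int_\Omega\frac{\tau(y)^{p-1}}{(r\vee|x-y|)^{N+ps}}\,dy\qquad(r\ge0).\]
By the above and monotone convergence,
\begin{equation}\label{acc}
\lim_{r\to0}T(x,r)=\infty\qquad\text{for all }x\in\overline\Omega\setminus\Sigma.
\end{equation}
We will need some elementary inequalities. For $a>b$ we have, with $C=C(p)$,
\begin{equation}\label{el1}
C^{-1}(|a|+|b|)^{p-2}(a-b)\le\Phi(a)-\Phi(b)\le C(|a|+|b|)^{p-2}(a-b).
\end{equation}
Moreover, for each $\delta>0$ there is $C_\delta>0$ such that for all $a\ge b$
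\begin{equation}\label{el2}
\begin{split}
\Phi(a)-\Phi(b)&\le\delta(|a|+|b|)^{p-1}+C_\delta(a-b)^{p-1},\\
(a-b)^{p-1}&\le\delta(|a|+|b|)^{p-1}+C_\delta\big(\Phi(a)-\Phi(b)\big).
\end{split}
\end{equation}
Indeed, by homogeneity we may take $|a|+|b|=1$. On this compact set, $\Phi(a)-\Phi(b)$ and $(a-b)^{p-1}$ are continuous, nonnegative, and have the same zeros.

\begin{lemma}\label{trunc}
Let $u,w\in\W$, with $\fpl w=g\in L^\infty(\Omega)$ in $\Omega$. Then
\[\frac{\|u\wedge w\|_{s,p}^p}p\le\frac{\|u\|_{s,p}^p}p-\int_\Omega g\,(u-w)_+\,dx,\qquad\frac{\|u\vee w\|_{s,p}^p}p\le\frac{\|u\|_{s,p}^p}p+\int_\Omega g\,(w-u)_+\,dx.\]
\end{lemma}
\begin{proof}
The numbers $D(u\wedge w)$ and $D(u\vee w)$ lie between $Du$ and $Dw$, and their sum is $Du+Dw$. By convexity,
\[\|u\wedge w\|_{s,p}^p+\|u\vee w\|_{s,p}^p\le\|u\|_{s,p}^p+\|w\|_{s,p}^p,\qquad\|u\vee w\|_{s,p}^p\ge\|w\|_{s,p}^p+p\int_\Omega g\,(u-w)_+\,dx.\]
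This gives the first inequality. The second follows by changing signs.
\end{proof}

\noindent
The next lemma is a variant of Stampacchia's argument, and takes care of the critical growth.

\begin{lemma}\label{bdd}
Let ${\bf H}_1$ hold. Then:
\begin{enumerate}[label={\rm(\roman*)}]
\item every solution of \eqref{dir} is bounded, and in particular so is $\tau$;
\item there is $\eps_0>0$ such that, if $u\in\W$, $L\ge1$, and $\int_{\{|u|>L\}}|u|^q\,dx\le\eps_0$, then $J([u]_l)\le J(u)$ for some $l\in[L,2L]$.
\end{enumerate}
\end{lemma}
\begin{proof}
Suppose that $L\ge1$ and
\begin{equation}\label{stam}
\|u-[u]_l\|_{s,p}^p\le2pC_0\int_{\{|u|>l\}}|u|^q\,dx\qquad\text{for all }l\in[L,2L].
\end{equation}
Set $l_j=(2-2^{-j})L$ and $y_j=\int_{\{|u|>l_j\}}|u|^q\,dx$. Where $|u|>l_{j+1}$ we have $|u|-l_j\ge2^{-j-2}|u|$. So Sobolev's inequality and \eqref{stam} give $y_{j+1}\le C2^{jq}y_j^{q/p}$, with $C$ independent of $u$ and $L$. As $q>p$, there is $\eps_0>0$ such that $y_0\le\eps_0$ implies $y_j\to0$, hence $|u|\le2L$.
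\vskip2pt
\noindent
Note that $D[u]_l$ and $D(u-[u]_l)$ never have opposite signs. If $u$ solves \eqref{dir}, testing with $u-[u]_l$ therefore gives \eqref{stam} for every $L\ge1$, and (i) follows by taking $L$ large. For the same reason, $\|u\|_{s,p}^p\ge\|[u]_l\|_{s,p}^p+\|u-[u]_l\|_{s,p}^p$. If the conclusion of (ii) failed, we would thus have
\[\frac{\|u-[u]_l\|_{s,p}^p}p\le\int_\Omega\big(F(x,u)-F(x,[u]_l)\big)\,dx\le2C_0\int_{\{|u|>l\}}|u|^q\,dx\]
for all $l\in[L,2L]$. Then $u=[u]_{2L}$, against $J(u)<J([u]_{2L})$.
\end{proof}

\noindent
For $\sigma>0$ we set $\K_\sigma=\{v\in\W:\,|v|\le\sigma\tau\}$.

\begin{lemma}\label{dens}
The set $\bigcup_{\sigma>0}\K_\sigma$ is dense in $\W$. For each $\sigma>0$, $\K_\sigma\cap\Ct$ is dense in $\K_\sigma$ for the norm $\|\cdot\|_{s,p}$.
\end{lemma}
\begin{proof}
Let $v\in\W$ and $v_k=(v\wedge k\tau)\vee(-k\tau)$. Then $v_k\to v$ a.e., and $\|v_k\|_{s,p}\le\|v\|_{s,p}$ by Lemma \ref{trunc}. By uniform convexity, $v_k\to v$ in $\W$.
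\vskip2pt
\noindent
Now let $v\in\K_\sigma$ and $z_\eps=v/(\tau+\eps)$, so that $|z_\eps|\le\sigma$ and $v-\tau z_\eps=\eps z_\eps$. On the convex cone $\{|a|\le\sigma b\}$, the partial derivatives of $\eps a/(b+\eps)$ are bounded by $1$ and $\sigma$, respectively. Thus $|D(\eps z_\eps)|\le|Dv|+\sigma|D\tau|$. It follows that $z_\eps\in\W$ and, by dominated convergence, that $\tau z_\eps\to v$ in $\W$ as $\eps\to0$. For fixed $\eps$, mollifying $z_\eps$ gives $\phi_j\in C^\infty_c(\R^N)$ with $|\phi_j|\le\sigma$ and $\phi_j\to z_\eps$ a.e.\ and in $W^{s,p}(\R^N)$. Since
\[|D(\tau\phi_j-\tau z_\eps)|\le\|\tau\|_\infty|D(\phi_j-z_\eps)|+|\phi_j(x)-z_\eps(x)|\,|D\tau|,\]
we have $\tau\phi_j\to\tau z_\eps$ in $\W$.
\end{proof}

\section{Boundary behavior in arbitrary open sets}\label{sec3}

\noindent
This section is devoted to Theorem \ref{reg}. We use the finite measure
\[d\nu=(1\vee|y|)^{-N-ps}\,dy\]
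on $\R^N$. If $\hat u(y)=u(x_0+ry)/L$ with $r,L>0$, then
\begin{equation}\label{scal}
\fpl\hat u=\frac{r^{ps}}{L^{p-1}}\big(\fpl u\big)(x_0+r\,\cdot),\qquad\int|\hat u|^{p-1}d\nu=\frac{r^{ps}}{L^{p-1}}\int\frac{|u(y)|^{p-1}\,dy}{(r\vee|y-x_0|)^{N+ps}}.
\end{equation}
The constants in the next two lemmas do not depend on $\Omega$, so both apply to rescaled functions.

\begin{lemma}\label{key}
For all $M\ge1$, $\theta>0$ there is $\eps=\eps(N,p,s,M,\theta)\in(0,1)$ with the following property. Let $u\in\W\cap L^\infty(\Omega)$, and let $v$ be either in $\W\cap L^\infty(\Omega)$ or a positive constant on $\R^N$. Assume that $\fpl u=g$, $\fpl v=h$ and $|g|,|h|\le M$ in $\Omega\cap B_1$, and that
\[|u|,|v|\le M\ \text{ in }B_1,\qquad\int(|u|+|v|)^{p-1}d\nu\le M,\qquad\int(u-v)_+^{p-1}d\nu\le\eps.\]
Assume also one of the following:
\begin{enumerate}[label={\rm(\alph*)}]
\item $g-h\le-\theta$ in $\Omega\cap B_1$;
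\item $g-h\le\eps$ in $\Omega\cap B_1$, and $\int(v-u)_+^{p-1}d\nu\ge\theta$.
\end{enumerate}
Then $u\le v$ in $B_{1/2}$.
\end{lemma}
\begin{proof}
Constants depend only on $N,p,s,M,\theta$. Set $w=u-v$, $z=w_+$, and $P=\{w>0\}$. For both kinds of $v$ we have $z\in\W\cap L^\infty(\Omega)$, and $P\subseteq\Omega$ up to a null set. Set further
\[m=p\wedge2,\qquad G=|Du|+|Dv|,\qquad\Psi=\Phi(Du)-\Phi(Dv).\]
For a function $\psi$ we write $\overline\psi=\psi(x)\vee\psi(y)$ and $\underline\psi=\psi(x)\wedge\psi(y)$. The function $\Psi$ is antisymmetric and has the sign of $Dw$. Since $|Dz|\le|Dw|\le G$, \eqref{el1} gives
\begin{equation}\label{coer}
G^{p-2}|Dz|^2\le C\,\Psi\,Dz,
\end{equation}
where the left side is read as $0$ if $G=0$. For $r\in[1/2,1]$ define
\begin{gather*}
E(r)=\iint_{B_r^2}\Psi\,Dz\,d\mu,\qquad V(r)=\iint_{B_r^2}G^p\,\overline z^2\,d\mu,\qquad Z(r)=\int_{B_r}z\,dx,\\
Y(r)=E(r)+V(r)+Z(r),\qquad X(r)=\int_{B_r}z^m\,dx.
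\end{gather*}
All these are finite. As $z\le2M$ in $B_1$ and $p>ps$,
\begin{equation}\label{triv}
\int_{B_r}z^2\,dx+\iint_{B_r^2}(\overline z^2+\overline z^m)|x-y|^p\,d\mu\le CX(r),\qquad X(r)\le CZ(r)\le CY(r).
\end{equation}
We will prove that $Y(1/2)=0$.
\vskip4pt
\noindent
\emph{Step 1: a Sobolev estimate.} We claim that, for some $\beta>0$,
\begin{equation}\label{sob}
X(r)\le CY(r)^{1+\beta}.
\end{equation}
Let $\zeta=z^{2/m}$. If $p\ge2$, then $|D\zeta|^p\le G^{p-2}|Dz|^2$. If $p<2$, then
\[|D\zeta|^p\le C\,\overline z^{2-p}|Dz|^p=C\big(G^{p-2}|Dz|^2\big)^{\frac p2}\big(G^p\overline z^2\big)^{\frac{2-p}2}.\]
In both cases \eqref{coer} yields $\iint_{B_r^2}|D\zeta|^p\,d\mu\le CY(r)$. Also $\zeta^p=z^{p\vee2}\le Cz$ in $B_1$. Fix $\chi>1$ with $\chi p<p^*_s$, and set $k=\chi\,(p\vee2)>m$. Sobolev's inequality in $B_r$ gives $\int_{B_r}z^k\,dx\le CY(r)^\chi$. Write $m=(1-t)+tk$ with $t\in(0,1)$. By H\"older's inequality $X(r)\le CZ(r)^{1-t}Y(r)^{t\chi}$, so \eqref{sob} holds with $\beta=t(\chi-1)$.
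\vskip4pt
\noindent
\emph{Step 2: a Caccioppoli inequality.} Let $0<d<R\le1$, and let $\psi\in W^{s,p}(\R^N)$ be bounded, nonnegative, and zero outside $B_{R-d}$. We claim that
\begin{equation}\label{cac}
\iint_{B_R^2}G^p\,\overline\psi\,d\mu\le C\iint_{B_R^2}G^{p-1}|D\psi|\,d\mu+\frac C{d^{N+ps}}\int\psi\,dx.
\end{equation}
Test the equation of $u$ with $u\psi$. From $D(u\psi)=\psi(x)Du+u(y)D\psi$ and symmetry we get
\[\Phi(Du)D(u\psi)\ge|Du|^p\,\overline\psi-M|Du|^{p-1}|D\psi|\qquad\text{in }B_R^2.\]
For $x\in B_{R-d}$ and $y\in B_R^c$ we have $1\vee|y|\le2|x-y|/d$. So the integral over the complement of $B_R^2$ is bounded in absolute value by $Cd^{-N-ps}\int\psi\,dx$, and so is $\int gu\psi\,dx$. The same argument applies to $v$, unless $v$ is constant, in which case $Dv=0$. Summing up, we obtain \eqref{cac}.
\vskip2pt
\noindent
Take $R=1$ and $\psi=\eta^p$, where $\eta$ is a cutoff equal to $1$ in $B_{3/4}$ and to $0$ outside $B_{7/8}$. Then $|D\psi|\le p\,\overline\eta^{p-1}|D\eta|$, and Young's inequality gives $\iint_{B_{3/4}^2}G^p\,d\mu\le C$. Hence
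\begin{equation}\label{start}
Y(3/4)\le C.
\end{equation}
\emph{Step 3: the nonlocal terms.} Set $R_j=\frac12+2^{-j-2}$ for $j\ge-1$, $d_j=2^{-j-5}$, and $b=2^{N+ps}$. Thus $R_{-1}=1$, $R_0=3/4$, and $R_{j+1}=R_j-4d_j$. For $j\ge0$ and $x\in P\cap B_{R_j-d_j}$ define
\[\Gamma_j(x)=h(x)-g(x)+\int_{P^c}\frac{\Psi(x,y)}{|x-y|^{N+ps}}\,dy-2\int_{P\setminus B_{R_j}}\frac{\Psi_-(x,y)}{|x-y|^{N+ps}}\,dy.\]
The first integral has a nonnegative integrand, and may be $+\infty$. We claim that there are constants $\theta_1,C_1>0$ such that, if $\eps$ is small enough, then for all $j\ge0$
\begin{equation}\label{gam}
\Gamma_j\ge2\theta_1-C_1\sum_{i=0}^jb^iZ(R_{i-1})^{m-1}.
\end{equation}
Since $v(x)<u(x)$, we have
\begin{equation}\label{psi}
\Psi(x,y)\ge\Phi(u(x)-u(y))-\Phi(u(x)-v(y)).
\end{equation}
In case (b), we use $|x-y|\le2(1\vee|y|)$, \eqref{psi}, and the second inequality of \eqref{el2} to get
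\[\int_{P^c}\frac{\Psi(x,y)}{|x-y|^{N+ps}}\,dy\ge\frac{\theta-C\delta}{b\,C_\delta}.\]
Fix $\delta$ so that this is positive. We can then choose $\theta_1>0$ such that, in both cases (a) and (b), the first three terms of $\Gamma_j$ add up to at least $3\theta_1$ as soon as $\eps\le\theta_1$.
\vskip2pt
\noindent
If $y\in B_1^c$, then $|x-y|\ge|y|/4$. By \eqref{psi} and the first inequality of \eqref{el2}, for any $\delta'>0$
\[2\int_{P\setminus B_1}\frac{\Psi_-(x,y)}{|x-y|^{N+ps}}\,dy\le C(\delta'+C_{\delta'}\eps).\]
This is at most $\theta_1$ if we take first $\delta'$ and then $\eps$ small. Finally, let $y\in B_{R_{i-1}}\setminus B_{R_i}$ with $0\le i\le j$. Then $|x-y|\ge d_i$. Also $\Psi_-(x,y)\le Cz(y)^{m-1}$ by \eqref{psi}, because $\Phi$ is $(m-1)$-H\"older continuous on bounded sets. Since $\int_{B_{R_{i-1}}}z^{m-1}\,dy\le CZ(R_{i-1})^{m-1}$, summing over $i$ proves \eqref{gam}.
\vskip4pt
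\noindent
\emph{Step 4: the recursive inequality.} We claim that, if $\Gamma_j\ge\theta_1$ in $P\cap B_{R_j-d_j}$, then
\begin{equation}\label{rec}
Y(R_{j+1})\le Cb^j\,Y(R_j)^{1-\frac1{2p}}X(R_j)^{\frac1{2p}}.
\end{equation}
Write $R=R_j$, $d=d_j$. Let $\eta:\R^N\to[0,1]$ be $(1/d)$-Lipschitz, equal to $1$ in $B_{R-2d}$ and to $0$ outside $B_{R-d}$. Testing both equations with $\varphi=z\eta$ gives
\begin{equation}\label{test}
\int(g-h)\varphi\,dx=2\iint_S\Psi\,D\varphi\,d\mu+2\iint_{B_R\times B_R^c}\Psi\,\varphi(x)\,d\mu,
\end{equation}
where $S=\{(x,y)\in B_R^2:\,w(x)>w(y)\}$. In $S$ we have
\[\Psi\,D\varphi\ge\eta(x)\Psi\,Dz-\frac1d|\Psi|\,\underline z\,|x-y|.\]
The integral $\iint_S\eta(x)\Psi\,Dz\,d\mu$ is at least $E(R-2d)/2$. Restricting it to $x\in P$, $y\notin P$, we see that it is also at least $\iint_{B_R\times(B_R\setminus P)}\Psi\,\varphi(x)\,d\mu$. Thanks to the factor $2$ in \eqref{test}, we may use each bound once. In the last integral of \eqref{test}, the integrand is nonnegative for $y\notin P$. Altogether,
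\begin{equation}\label{en}
\frac{E(R-2d)}2+\int_{P\cap B_{R-d}}\Gamma_j\,\varphi\,dx\le\frac Id,\qquad I=\iint_{B_R^2}|\Psi|\,\underline z\,|x-y|\,d\mu.
\end{equation}
Where $\underline z>0$ we have $Dw=Dz$. If $p\le2$, \eqref{el1} gives $|\Psi|\le C|Dz|^{p-1}$ there, so
\[|\Psi|\,\underline z\,|x-y|\le C(\Psi\,Dz)^{1-\frac1p}\big(\overline z^p|x-y|^p\big)^{\frac1p}.\]
If $p>2$, it gives $|\Psi|\le CG^{p-2}|Dz|$, so
\[|\Psi|\,\underline z\,|x-y|\le C(\Psi\,Dz)^{\frac12}\big(G^p\overline z^2\big)^{\frac12-\frac1p}\big(\overline z^2|x-y|^p\big)^{\frac1p}.\]
In either case, H\"older's inequality and \eqref{triv} yield $I\le CY(R)^{1-1/p}X(R)^{1/p}$. From \eqref{en} and $\Gamma_j\ge\theta_1$ we infer
\begin{equation}\label{ez}
E(R-2d)+Z(R-2d)\le\frac Cd\,Y(R)^{1-\frac1p}X(R)^{\frac1p}.
\end{equation}
It remains to estimate $V$. Let $\tilde\eta:\R^N\to[0,1]$ be $(1/d)$-Lipschitz, equal to $1$ in $B_{R-4d}$ and to $0$ outside $B_{R-3d}$. We apply \eqref{cac} in $B_{R-2d}$ with $\psi=z^2\tilde\eta$. Since
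\[G^{p-1}|D\psi|\le2\big(G^p\overline z^2\big)^{\frac12}\big(G^{p-2}|Dz|^2\big)^{\frac12}+\frac1d\big(G^p\overline z^2\big)^{1-\frac1p}\big(\overline z^2|x-y|^p\big)^{\frac1p},\]
we obtain from \eqref{coer} and \eqref{triv}
\[V(R-4d)\le CV(R)^{\frac12}E(R-2d)^{\frac12}+\frac Cd\,V(R)^{1-\frac1p}X(R)^{\frac1p}+\frac{C}{d^{N+ps}}X(R).\]
Together with \eqref{ez} and $X(R)\le CY(R)$, this proves \eqref{rec}.
\vskip4pt
\noindent
\emph{Step 5: iteration.} Set $Y_j=Y(R_j)$ and $\gamma=\beta/(2p)$. By \eqref{rec}, \eqref{sob}, \eqref{start}, and \eqref{triv}, there is $C_2>0$ such that
\begin{equation}\label{it}
Y_{j+1}\le C_2b^jY_j^{1+\gamma}\quad\text{if }\Gamma_j\ge\theta_1,\qquad\qquad Y_1\le C_2Z(1)^{\frac1{2p}}\quad\text{if }\Gamma_0\ge\theta_1.
\end{equation}
Choose $\lambda\in(0,1)$, and then $a>0$, such that
\[b\lambda^\gamma\le1,\qquad b\lambda^{m-1}\le\frac12,\qquad C_2a^\gamma\le\lambda,\qquad2C_1(a/\lambda)^{m-1}\le\theta_1.\]
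By \eqref{gam}, we have $\Gamma_j\ge\theta_1$ whenever $Z(R_i)\le a\lambda^i$ for $-1\le i\le j-1$.
\vskip2pt
\noindent
Since $\int_{B_1}z^{p-1}\,dx\le\eps$ and $z\le2M$ in $B_1$, we have $Z(1)\le C\eps^{1\wedge\frac1{p-1}}$. We take $\eps$ so small that $Z(1)\le a$ and $C_2Z(1)^{1/(2p)}\le a\lambda$. Then $Z(R_i)\le a\lambda^i$ for $i=-1,0$, and \eqref{it} gives $Y_1\le a\lambda$. If $Y_i\le a\lambda^i$ for $1\le i\le j$, then $\Gamma_j\ge\theta_1$, and
\[Y_{j+1}\le C_2a^\gamma(b\lambda^\gamma)^j\,a\lambda^j\le a\lambda^{j+1}.\]
By induction $Y_j\to0$. Hence $z=0$ in $B_{1/2}$.
\end{proof}

\noindent
Comparison with constants gives a Carleson type bound.

\begin{lemma}\label{car}
There is $C_*=C_*(N,p,s)\ge1$ such that for all $x_0\in\R^N$ and $r>0$
\[\tau\le C_*\big[r^{ps}(1+T(x_0,r))\big]^{\frac1{p-1}}\qquad\text{in }B_r(x_0).\]
\end{lemma}
\begin{proof}
By \eqref{scal} it suffices to prove the following, for any $\Omega$: if $0\le u\in\W\cap L^\infty(\Omega)$, $|\fpl u|\le1$ in $\Omega$, and $\int u^{p-1}d\nu\le1$, then $u\le C_*$ in $B_1$.
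\vskip2pt
\noindent
Set $\alpha=N/(p-1)$ and $k=2^{-\alpha-1}$. For $U\ge0$ we have $(k-U)_+^{p-1}\ge(k/2)^{p-1}-U^{p-1}$. So Lemma \ref{key} (b), with $v=k$, provides $\eps_1=\eps_1(N,p,s)>0$ such that for $0\le U\in\W\cap L^\infty(\Omega)$
\begin{equation}\label{small}
U\le1\text{ in }B_1,\quad|\fpl U|\le\eps_1\text{ in }\Omega,\quad\int U^{p-1}d\nu\le\eps_1\quad\Longrightarrow\quad U\le k\text{ in }B_{1/2}.
\end{equation}
Fix $A>0$ with $3^{N+ps}A^{1-p}\le\eps_1$. For $i\ge0$ let $r_i=2-2^{-i}$ and $S_i=\sup_{B_{r_i}}u$. Given $x\in B_{r_i}$, set
\[d=2^{-i-1},\qquad L=S_{i+1}\vee(Ad^{-\alpha}),\qquad U=\frac{u(x+d\,\cdot)}L.\]
Then $U\le1$ in $B_1$. Since $1\vee|y|\le3(d\vee|y-x|)/d$, \eqref{scal} shows that both $|\fpl U|$ (in the rescaled set) and $\int U^{p-1}d\nu$ are at most $3^{N+ps}d^{-N}L^{1-p}\le\eps_1$. As $x$ is arbitrary, \eqref{small} gives $S_i\le kL$. Thus the bounded sequence $a_i=2^{-i\alpha}S_i$ satisfies $a_i\le(a_{i+1}\vee A)/2$. Taking the supremum over $i$, we find $S_0\le A$.
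\end{proof}

\noindent
Next we have a Hopf lemma, which for Wiener regular sets goes back to \cite{A}.

\begin{lemma}\label{hopf}
Let $v\in\W\setminus\{0\}$ solve $\fpl v=h$ in $\Omega$, with $0\le h\in L^\infty(\Omega)$. Then $v\ge c\tau$ for some $c>0$.
\end{lemma}
\begin{proof}
By comparison, $0\le v\le C\tau$. After scaling we may assume $\Omega\subseteq B_{1/2}$. Take $M$ large and $\theta=\frac12\int v^{p-1}d\nu$. Then Lemma \ref{key} (b) applies to $u=c\tau$ and $v$ for all small $c>0$.
\end{proof}

\noindent
We now study $u/\tau$ near a point of $\overline\Omega$, first outside $\Sigma$ and then in $\Sigma$.

\begin{lemma}\label{osc}
Let $x_0\in\overline\Omega\setminus\Sigma$ and $\delta\in(0,1)$. There is $r>0$ such that every $u\in\W$ with $|\fpl u|\le1$ in $\Omega$ satisfies
\[\osc_{\Omega\cap B_r(x_0)}\frac u\tau\le\delta.\]
\end{lemma}
\begin{proof}
Let $x_0=0$, and recall that $|u|\le\tau$. Let $\eps$ be given by Lemma \ref{key} for $M=C_*\vee2^{p-1}$ and $\theta=\frac14(\delta/4)^{p-1}$. Set $\kappa=(\delta/4)\wedge(\eps/2)^{1/(p-1)}$. Given $R>0$, by \eqref{acc} we can pick $r\in(0,R)$, independent of $u$, such that
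\begin{equation}\label{rad}
T(0,r)\ge1,\qquad\frac{2+2^{p-1}T(0,R)}{1+T(0,r)}\le\frac\eps2.
\end{equation}
Let $a,b\in[-1,1]$ be the infimum and the supremum of $u/\tau$ in $\Omega\cap B_R$. We claim that
\begin{equation}\label{drop}
b-a>\delta\quad\Longrightarrow\quad\osc_{\Omega\cap B_{r/2}}\frac u\tau\le b-a-\kappa.
\end{equation}
Define $\hat u$, $\hat\tau$ as in \eqref{scal}, with $L^{p-1}=r^{ps}(1+T(0,r))$. Then $\frac12\le\int\hat\tau^{p-1}d\nu\le1$, and $\hat\tau\le C_*$ in $B_1$ by Lemma \ref{car}. Replacing $u$ by $-u$ if necessary, we may assume that
\[\int_A\hat\tau^{p-1}d\nu\ge\frac14,\qquad\text{where }A=\Big\{\hat u\le\frac{a+b}2\,\hat\tau\Big\}.\]
Set $v=(b-\kappa)\hat\tau$, so that $|v|\le\hat\tau$. In $A$ we have $v-\hat u\ge\delta\hat\tau/4$, hence $\int(v-\hat u)_+^{p-1}d\nu\ge\theta$. On the other hand, $\hat u-v\le\kappa\hat\tau$ in $B_{R/r}$ and $\hat u-v\le2\hat\tau$ everywhere. So, by \eqref{rad},
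\[\int(\hat u-v)_+^{p-1}d\nu\le\kappa^{p-1}+\frac{2^{p-1}T(0,R)}{1+T(0,r)}\le\eps.\]
Finally, $|\fpl\hat u|$ and $|\fpl v|$ are at most $1/(1+T(0,r))\le\eps/2$ in $\Omega/r$. Lemma \ref{key} (b) gives $\hat u\le v$ in $B_{1/2}$, which proves \eqref{drop}.
\vskip2pt
\noindent
Start from $R=1$, and repeat the passage from $R$ to $r/2$ a fixed number of times greater than $2/\kappa$. The radii do not depend on $u$, and by \eqref{drop} the oscillation in the last ball is at most $\delta$.
\end{proof}

\begin{lemma}\label{inacc}
Let $x_0\in\Sigma$. Let $u_n\in\W$ solve $\fpl u_n=g_n$ in $\Omega$, where $|g_n|\le1$ and \eqref{equi} holds, and assume that $u_n\to u$ a.e. Define $\ell\in\R$ by
\[\Phi(\ell)\big(1+2T(x_0,0)\big)=c_0+2\int_\Omega\frac{\Phi(u(y))}{|y-x_0|^{N+ps}}\,dy.\]
Then for each $\delta\in(0,1)$ there is $r>0$ such that $|u_n/\tau-\ell|\le\delta$ in $\Omega\cap B_r(x_0)$ for all large $n$.
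\end{lemma}
\begin{proof}
Let $x_0=0$ and $T_0=T(0,0)<\infty$. From $|u|\le\tau$ and $|c_0|\le1$ we get $|\ell|\le1$. Set $b=\ell+\delta$. Since the assumptions are invariant under a change of sign, it is enough to prove that $u_n\le b\tau$ near $0$ for large $n$. Define
\[\theta=\frac{(\Phi(b)-\Phi(\ell))(1+2T_0)}3,\qquad M=2C_*(1+T_0)^{\frac1{p-1}}+2^p(1+T_0),\]
and let $\eps$ be given by Lemma \ref{key}. Fix $\rho>0$ so small that
\[t_\rho=\int_{B_{2\rho}}\frac{\tau(y)^{p-1}}{|y|^{N+ps}}\,dy\qquad\text{satisfies}\qquad3^{p-1}t_\rho\le\eps,\quad2^{p+1}t_\rho\le\theta.\]
Take $\zeta\in C^\infty_c(B_{2\rho})$ with $0\le\zeta\le1$ and $\zeta=1$ in $B_\rho$, and let $U\in\K_2$. Subtracting the weak formulations, as in the superposition principle \cite[Proposition 2.6]{IMS2}, we find $\fpl(\zeta U)=\fpl U+Q_U$ in $\Omega\cap B_{\rho/2}$, where
\[Q_U(x)=2\int_{B_\rho^c}\frac{\Phi(U(x)-\zeta(y)U(y))-\Phi(U(x)-U(y))}{|x-y|^{N+ps}}\,dy.\]
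By Lemma \ref{car}, $\sup_{B_r}\tau\to0$ as $r\to0$. Since $\Phi$ is uniformly continuous on bounded sets, it follows that $\sup_{B_r}|Q_U-Q_U^0|\to0$ as $r\to0$, uniformly for $U\in\K_2$, where
\[Q^0_U=2\int\big(1-\zeta^{p-1}\big)\frac{\Phi(U)}{|y|^{N+ps}}\,dy.\]
We have
\[|Q^0_U|\le2^pT_0,\qquad\Big|Q^0_U-2\int\frac{\Phi(U)}{|y|^{N+ps}}\,dy\Big|\le2^pt_\rho\le\frac\theta2.\]
We apply this to $U=u_n$ and $U=b\tau$. By dominated convergence, $\int\Phi(u_n)|y|^{-N-ps}dy$ tends to $\int\Phi(u)|y|^{-N-ps}dy$. Using also \eqref{equi}, we find $r\in(0,\rho/2)$ such that, for all large $n$, the following hold in $\Omega\cap B_r$:
\begin{gather*}
|\fpl(\zeta u_n)|\le M,\qquad|\fpl(\zeta b\tau)|\le M,\\
\fpl(\zeta u_n)-\fpl(\zeta b\tau)\le(\Phi(\ell)-\Phi(b))(1+2T_0)+2\theta=-\theta.
\end{gather*}
Let $\hat u$, $\hat v$ be the rescalings \eqref{scal} of $\zeta u_n$, $\zeta b\tau$ with $L^{p-1}=r^{ps}$. They satisfy the same three inequalities in $(\Omega/r)\cap B_1$. Moreover $|\hat u|,|\hat v|\le M$ in $B_1$ by Lemma \ref{car}, and $\int(|\hat u|+|\hat v|)^{p-1}d\nu\le3^{p-1}t_\rho\le\eps$. By Lemma \ref{key} (a), $u_n\le b\tau$ in $B_{r/2}$.
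\end{proof}

\begin{proof}[Proof of Theorem \ref{reg}]
By homogeneity we may assume $|g_n|\le1$, so that $|u_n|,|u|\le\tau$. The sequence $(u_n)$ is bounded in $\W$ and $g_n\to g$ in $L^{p'}(\Omega)$. Hence $(u_n)$ is a minimizing sequence for the strictly convex functional $v\mapsto\|v\|_{s,p}^p/p-\int gv\,dx$. It follows that $u_n\to u$ weakly in $\W$ and strongly in $L^p(\Omega)$. Arguing along subsequences, we may assume that $u_n\to u$ a.e.
\vskip2pt
\noindent
Fix $\delta\in(0,1)$. Call a ball $B$ centered in $\overline\Omega$ \emph{good} if $\osc_{\Omega\cap B}u_n/\tau\le\delta$ for all large $n$. For a good ball we also have $\osc_{\Omega\cap B}u/\tau\le\delta$. Since the mean of $|u_n-u|/\tau$ over $\Omega\cap B$ tends to $0$, we get
\begin{equation}\label{good}
\limsup_n\Big\|\frac{u_n-u}\tau\Big\|_{L^\infty(\Omega\cap B)}\le2\delta.
\end{equation}
By Lemma \ref{osc}, each point of $\overline\Omega\setminus\Sigma$ is the center of a good ball. By Lemma \ref{car}, each point of $\Sigma$ is the center of a ball in which $\tau\le\delta$. Finitely many of these balls cover $\overline\Omega$, so $\limsup_n\|u_n-u\|_\infty\le2\delta(1+\|\tau\|_\infty)$. This proves (i).
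\vskip2pt
\noindent
Under \eqref{equi}, Lemma \ref{inacc} shows that the points of $\Sigma$ are centers of good balls as well. By \eqref{good} and compactness, $\|(u_n-u)/\tau\|_\infty\to0$. Besides, the essential oscillation of $u/\tau$ vanishes at every point of $\overline\Omega$, so $u/\tau$ agrees a.e.\ in $\Omega$ with a function in $C^0(\overline\Omega)$. This proves (ii). The last assertion is the case $g_n=g$.
\end{proof}

\section{Proof of the main result}\label{sec4}

\begin{proof}[Proof of Theorem \ref{main}]
That (i) implies (ii) is seen as in \cite{IMS3}. If (ii) fails, there are $u_n\in\W$ with $\|u_n-u_0\|_\infty\to0$ and $J(u_n)<J(u_0)$. By ${\bf H}_1$, $\int_\Omega F(x,u_n)\,dx\to\int_\Omega F(x,u_0)\,dx$, so $\limsup_n\|u_n\|_{s,p}\le\|u_0\|_{s,p}$. Uniform convexity gives $u_n\to u_0$ in $\W$, and (i) fails.
\vskip2pt
\noindent
Assume now (ii). By Lemma \ref{dens} and the continuity of $J$,
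\begin{equation}\label{ks}
J(u_0+v)\ge J(u_0)\qquad\text{for all }v\in\K_\sigma.
\end{equation}
Hence $J'(u_0)$ vanishes on the dense subspace $\bigcup_k\K_k$, and $u_0$ solves \eqref{dir}. By Lemma \ref{bdd}, $u_0$ and $g_0=f(\cdot,u_0)$ are bounded, so $|u_0|\le C\tau$. Lemma \ref{car} then gives
\begin{equation}\label{van}
\lim_{r\to0}\,\sup_{B_r(x_0)}|u_0|=0\qquad\text{for all }x_0\in\Sigma.
\end{equation}
By ${\bf H}_2$, the constant sequence $g_0$ satisfies \eqref{equi}. Thus $u_0\in\Ct$ by Theorem \ref{reg}.
\vskip2pt
\noindent
Suppose that (i) fails. Then there is a sequence $(u_n)$ with $u_n\to u_0$ in $\W$ and a.e., and $J(u_n)<J(u_0)$. Set $L=\|u_0\|_\infty+1$. Where $|u_n|>L$ we have $|u_n|\le L|u_n-u_0|$, so $\int_{\{|u_n|>L\}}|u_n|^q\,dx\to0$. By Lemma \ref{bdd} (ii), for large $n$ we may replace $u_n$ by $[u_n]_{l_n}$, with a suitable $l_n\in[L,2L]$, without increasing $J$. We obtain a sequence in $\W$ such that
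\begin{equation}\label{seq}
\sup_n\|u_n\|_\infty<\infty,\qquad u_n\to u_0\ \text{a.e.},\qquad J(u_n)<J(u_0).
\end{equation}
We now describe a procedure which improves any sequence satisfying \eqref{seq}. Set
\[\overline g_n(x)=\max_{|t|\le1}f\big(x,u_0(x)+t(u_n(x)-u_0(x))\big),\]
and let $\underline g_n(x)$ be the corresponding minimum. By ${\bf H}_1$ these functions are measurable, uniformly bounded, and converge to $g_0$ a.e. Let $\overline u_n,\underline u_n\in\W$ solve
\[\fpl\overline u_n=\overline g_n,\qquad\fpl\underline u_n=\underline g_n\qquad\text{in }\Omega.\]
Since $\underline g_n\le g_0\le\overline g_n$, we have $\underline u_n\le u_0\le\overline u_n$. Define
\[u_n'=(u_n\wedge\overline u_n)\vee\underline u_n.\]
Where $u_n>\overline u_n$, the interval $[\overline u_n,u_n]$ lies in $[u_0,u_n]$, and so
\[F(x,u_n)-F(x,\overline u_n)\le\overline g_n\,(u_n-\overline u_n).\]
Likewise, where $u_n<\underline u_n$,
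\[F(x,\underline u_n)-F(x,u_n)\ge\underline g_n\,(\underline u_n-u_n).\]
The two inequalities of Lemma \ref{trunc} now yield
\[J(u_n')\le J(u_n\wedge\overline u_n)\le J(u_n)<J(u_0).\]
Since $\underline u_n\le u_n'\le\overline u_n$, Theorem \ref{reg} (i) gives $\|u_n'-u_0\|_\infty\to0$.
\vskip2pt
\noindent
So we may assume, in addition to \eqref{seq}, that $\|u_n-u_0\|_\infty\to0$, and run the procedure once more. This time, by \eqref{van} and ${\bf H}_2$, both $(\overline g_n)$ and $(\underline g_n)$ satisfy \eqref{equi} at each $x_0\in\Sigma$, with $c_0$ the limit of $f$ at $(x_0,0)$. Theorem \ref{reg} (ii) gives
\[\Big\|\frac{u_n'-u_0}\tau\Big\|_\infty\le\Big\|\frac{\overline u_n-u_0}\tau\Big\|_\infty+\Big\|\frac{\underline u_n-u_0}\tau\Big\|_\infty\to0.\]
For large $n$ we thus have $u_n'-u_0\in\K_\sigma$ and $J(u_n')<J(u_0)$. This contradicts \eqref{ks}, and (i) follows.
\end{proof}

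\section{Optimality}\label{sec5}

\begin{proof}[Proof of Theorem \ref{opt}]
Let $\lambda_1>0$ be the minimum of $\|v\|_{s,p}^p/\|v\|_p^p$ on $\W\setminus\{0\}$, attained at $\phi_1$. Set
\[J_0(v)=\frac{\|v\|_{s,p}^p-\lambda_1\|v\|_p^p}p\ge0,\qquad\K=\big\{v\in\W:\,|v|\le\omega\text{ in }\Omega\big\}.\]
If $\phi\ne0$ and $J_0(\phi)=0$, then $J_0(|\phi|)=0$, so $\fpl|\phi|=\lambda_1|\phi|^{p-1}$ in $\Omega$. Lemmas \ref{bdd} and \ref{hopf} give $|\phi|\ge c\tau$, hence $\phi\notin\K$. Therefore $J_0>0$ on $\K\setminus\{0\}$.
\vskip2pt
\noindent
For each integer $k\ge1$ pick $P_k\in C^1(\R)$ with $0\le P_k\le1$ and $|P_k'|\le1$, vanishing exactly on $[-1/k,1/k]$. As $\tau$ is bounded, the functional $J_0(v)-\int_\Omega P_k(v)\,dx$ satisfies condition (ii) of Theorem \ref{main} at $0$. So there is $\rho_k>0$ such that
\[J_0(v)\ge\int_\Omega P_k(v)\,dx\qquad\text{whenever }\|v\|_{s,p}\le\rho_k.\]
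Let $m_k\in[0,\infty]$ be the infimum of $J_0$ on $\{v\in\K:\,\|v\|_{s,p}\ge\rho_k\}$. We claim that $m_k>0$. Otherwise, since $J_0$ is homogeneous and $\K$ is star-shaped about $0$, there are $v_n\in\K$ with $\|v_n\|_{s,p}=\rho_k$ and $J_0(v_n)\to0$. A subsequence converges weakly in $\W$ and strongly in $L^p(\Omega)$ to some $\phi\in\K$. Then $\lambda_1\|\phi\|_p^p=\rho_k^p$ and $J_0(\phi)=0$, which is impossible.
\vskip2pt
\noindent
With $c_k=1\wedge(m_k/|\Omega|)>0$, we thus have $J_0(v)\ge c_k\int_\Omega P_k(v)\,dx$ for all $v\in\K$. Set
\[P=\sum_{k=1}^\infty2^{-k}c_kP_k\in C^1(\R),\qquad f=\lambda_1\Phi+P'.\]
Then $f(0)=0$, $|f(t)|\le\lambda_1|t|^{p-1}+1$, and $J(v)=J_0(v)-\int_\Omega P(v)\,dx\ge0=J(0)$ for all $v\in\K$. But $P>0$ on $\R\setminus\{0\}$, so $J(t\phi_1)=-\int_\Omega P(t\phi_1)\,dx<0$ for all $t\ne0$.
\end{proof}

\noindent
Under ${\bf H}_1$ alone, Theorem \ref{main} may fail.

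\begin{example}\label{ex}
Let $\Omega$ be the union of the balls $A_k=B_{r_k}(2^{-k}e_1)$, $k\ge1$, where $0<r_k\le2^{-k-3}$. Then ${\rm dist}(A_j,A_k)\ge2^{-j-2}$ for $j\ne k$. Given $\delta\in(0,1)$, we can take the radii so small that
\begin{equation}\label{far}
\int_{\Omega\setminus A_k}\frac{dy}{|x-y|^{N+ps}}\le\delta\qquad\text{for all $k$ and all }x\in A_k.
\end{equation}
Let $\tau_k$ be the torsion function of $A_k$. By scaling, the $\tau_k$ are bounded by a constant depending only on $N,p,s$, and $\|\tau_k\|_{s,p}^p=\int\tau_k\,dx=Cr_k^{N+ps/(p-1)}$. Hence $U=\sum_k\tau_k\in\W$. If $\delta$ is small, then in each $A_k$
\[\fpl U=1-2\int_{\Omega\setminus A_k}\frac{\Phi(\tau_k(x))-\Phi(\tau_k(x)-U(y))}{|x-y|^{N+ps}}\,dy\ge1-C\delta\ge2^{1-p}.\]
By \eqref{far} and dominated convergence, each $\varphi\in\W$ is the limit in $\W$ of its restrictions to $A_1\cup\dots\cup A_n$. So $\fpl(2U)\ge1$ in $\Omega$, and $\tau\le2\tau_k$ in $A_k$ by comparison. Now fix $\sigma>0$ with $4\sigma<1-1/p$, and set
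\[f(x,t)=1\wedge\Big(\frac t{\sigma\tau(x)}-1\Big)_+.\]
This is a bounded Carath\'eodory map. On $\K_\sigma$ we have $J(v)=\|v\|_{s,p}^p/p$, so (ii) holds at $u_0=0$. On the other hand $F(x,t)\ge t-2\sigma\tau(x)$, whence
\[J(\tau_k)\le\Big(\frac1p-1+4\sigma\Big)\int_{A_k}\tau_k\,dx<0.\]
Since $\tau_k\to0$ in $\W$, (i) fails.
\end{example}

\section{An application}\label{sec6}

\noindent
We return to the question on truncations raised at the beginning. Let $J_+$ be the energy functional corresponding to the reaction $f(x,t_+)$.

\begin{theorem}
Let $\Omega\subset\R^N$ be a bounded open set, and let $f$ satisfy ${\bf H}_1$, ${\bf H}_2$, and $f(x,t)\ge0$ for $t\ge0$. If $u_0\ne0$ is a local minimizer of $J_+$ in $\W$, then $u_0$ is an interior point of the positive cone of $\Ct$, and a local minimizer of $J$ in $\W$.
\end{theorem}
\begin{proof}
The truncated reaction satisfies ${\bf H}_1$ and ${\bf H}_2$. By Theorem \ref{main}, $u_0\in\Ct$, and (ii) holds for $J_+$ with some $\sigma>0$. Since $\fpl u_0=f(\cdot,(u_0)_+)$ is bounded and nonnegative, Lemma \ref{hopf} gives $u_0\ge c\tau$ with $c>0$. This proves the first assertion. If $\|v\|_{C^0_\tau}\le c\wedge\sigma$ and $v\in\W$, then $u_0+v\ge0$, so
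\[J(u_0+v)=J_+(u_0+v)\ge J_+(u_0)=J(u_0).\]
Thus (ii) holds for $J$, and Theorem \ref{main} gives the second assertion.
\end{proof}

\end{document}
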